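\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Mg}{\mathcal M_G}
\newcommand{\Vc}{\mathcal V_{X,G}}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\pa}{pa}

\title[Existence, degree and topology of CI equilibria]{Existence, degree and topology of conditional independence equilibria of generic games}
\author{Claude}
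\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Spohn conditional independence (CI) variety of a generic game is known to be either empty or of the expected codimension in the graphical model. We decide this alternative for every undirected graph and every format. The same criterion determines when an open set of real games has totally mixed CI equilibria, and it also holds for Bayesian networks. For all chordal graphs we give equations for the Spohn CI variety and compute its degree. If no vertex is isolated, the degree is the sum of the multidegrees of the map sending a distribution to its marginals. We show that this formula can fail for nonchordal graphs. Finally, the manifolds that occur as sets of totally mixed CI equilibria for an open set of games are exactly the interiors of compact stably parallelizable manifolds.
\end{abstract}
\maketitle

\section{Introduction}

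In a dependency equilibrium, a notion due to Spohn \cite{Spohn}, the players of a finite game follow a joint probability distribution and maximize their expected payoffs conditionally on their own actions. Portakal and Sturmfels \cite{PS} proposed to restrict the distribution by conditional independence (CI) statements, such as those of an undirected graph $G$ on the players. The resulting \emph{CI equilibria} range from Nash equilibria, when $G$ has no edges, to all dependency equilibria, when $G$ is complete. Their algebraic counterpart is the \emph{Spohn CI variety} $\Vc$ of the game $X$, a subvariety of the graphical model $\Mg$. As an illustration, take three players with binary choices who are joined by a path, and a fourth, isolated player with $d$ strategies. A generic game of this format has no totally mixed Nash equilibrium once $d\ge5$. We will see that its Spohn CI variety is a surface for $d\le6$, consists of four planes for $d=6$, and is empty for $d\ge7$.

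Generic binary games were studied by Portakal and Sendra-Arranz \cite{PSA1,PSA2}. For a generic $d_1\times\cdots\times d_n$ game, Bouyer, Portakal and Sendra-Arranz \cite[Theorem 1.1]{BPS} proved that $\Vc$ is either empty or of dimension
\[
r=\dim\Mg-(d_1+\cdots+d_n-n),
\]
and that the totally mixed CI equilibria, if there are any, form a smooth manifold. For cluster graphs, that is, disjoint unions of cliques, they determined the equations and the degree of $\Vc$, and decided when it is empty. This extends results on Nash equilibria \cite{MM,APS}. All three problems are left open in \cite{BPS} for general graphs, and they are the subject of this paper. We only consider totally mixed equilibria; see \cite{PW,EJNP} for the boundary of the simplex.

Section~\ref{sec:framework} fixes the notation. In Section~\ref{sec:empty}, we give a criterion for emptiness that applies to any irreducible statistical model (Proposition~\ref{prop:criterion}). For graphs it takes the following form.

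\begin{theorem}[Theorem~\ref{thm:empty}]
For every graph $G$ and every format $d_1\times\cdots\times d_n$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Vc$ is nonempty for a generic game $X$;
\item[(b)] a nonempty open set of real games has totally mixed CI equilibria;
\item[(c)] $d_i\le1+\frac12\dim\Mg$ for every isolated vertex $i$ of $G$.
\end{enumerate}
\end{theorem}

For cluster graphs, the equivalence of (a) and (c) is \cite[Theorem 1.2]{BPS}. Section~\ref{sec:degree} concerns equations and degrees. Let $\Gamma_G\subseteq\Mg\times\prod_i\PP^{d_i-1}$ be the closure of the graph of the map sending a distribution to its $n$ marginals, and let $H,\xi_1,\dots,\xi_n$ be the hyperplane classes of the factors.

\begin{theorem}[Theorem~\ref{thm:degree}]
Let $G$ be a chordal graph with set of isolated vertices $\mathcal S$. For a generic game $X$ of any format,
\begin{equation}\label{eq:intro}
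\deg\Vc=\int_{\Gamma_G}H^r\prod_{i\in\mathcal S}(H-\xi_i)^{d_i-1}\prod_{i\notin\mathcal S}\bigg(\sum_{k=0}^{d_i-1}\xi_i^kH^{d_i-1-k}\bigg).
\end{equation}
If $\mathcal S=\emptyset$, this is the sum of the multidegrees of $\Gamma_G$.
\end{theorem}

These multidegrees are explicit mixed volumes (Proposition~\ref{prop:mv}). Example~\ref{ex:path} derives from \eqref{eq:intro} a closed formula that reproduces the degrees $28$, $87$ and $196$ tabulated in \cite{BPS}. For an arbitrary graph, the right-hand side of \eqref{eq:intro} is an upper bound, and Proposition~\ref{prop:fail} shows that it can be strict. Proposition~\ref{prop:all} gives an exact intersection formula for all graphs, but we do not obtain a combinatorial evaluation of it in the nonchordal case.

We close in Section~\ref{sec:top} by determining which smooth manifolds arise.

\begin{theorem}[Theorem~\ref{thm:top}]
A smooth manifold is diffeomorphic to the set of totally mixed CI equilibria for a nonempty open set of games, for some graph and format, if and only if it is the interior of a compact stably parallelizable manifold with (possibly empty) boundary.
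\end{theorem}

\section{Framework and examples}\label{sec:framework}

\subsection{Graphical models}
Fix $n\ge2$ and a format $d=(d_1,\dots,d_n)$ with all $d_i\ge2$. For $C\subseteq[n]$ let $\mathcal R_C=\prod_{i\in C}[d_i]$. Let $\PP$ be the complex projective space with coordinates $p_x$, $x\in\mathcal R_{[n]}$, and let $\Delta\subset\PP$ be the open probability simplex. For $y\in\mathcal R_C$, we write $\one_{C,y}$ for the indicator function of $\{x:x_C=y\}$ and $p_{C,y}=\sum_x\one_{C,y}(x)p_x$. For $C=\emptyset$ this sum is denoted $p_+$. The \emph{marginal} of player $i$ is $\mu_i(p)=(p_{i,a})_{a\in[d_i]}$.

Let $G$ be a graph on $[n]$. Cliques need not be maximal and may be empty. The graphical model $\Mg\subseteq\PP$ is the toric variety parametrized by $p_x=\prod_C\sigma^{(C)}_{x_C}$, where $C$ runs over the cliques. An \emph{indicator} will always mean a function $\one_{C,y}$ with $C$ a clique. The indicators span a vector space $\F$, and those with $y_i\ne d_i$ for all $i\in C$ form a basis. Hence, as in \cite[Corollary 2.7]{HS},
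\begin{equation}\label{eq:dim}
m=m(d):=\dim\Mg=\dim\F-1=\sum_{C\ne\emptyset}\ \prod_{i\in C}(d_i-1).
\end{equation}
We put $c=\sum_i(d_i-1)$ and $r=m-c\ge0$.

We use two standard facts. First, let $\nu(p)\in\RR^m$ be the vector of expectations of the nonconstant basis indicators. Then $\nu$ is a diffeomorphism from $\Mg\cap\Delta$ onto the interior of a polytope $P\subseteq[0,1]^m$; see \cite[Section 4.2]{FultonToric}. Second, if $G$ is chordal, its vertices can be ordered so that the earlier neighbours $\pa(i)$ of each vertex $i$ form a clique. Every $p\in\Mg$ with $p_+=1$ and nonzero clique marginals then satisfies
\begin{equation}\label{eq:factor}
p_x=\prod_{i=1}^n\frac{p_{\pa(i)\cup\{i\},\,x}}{p_{\pa(i),\,x}},
\end{equation}
where $p_{C,x}$ abbreviates $p_{C,x_C}$; see \cite{Lauritzen}.

\subsection{Conditional independence equilibria}
A game $X$ consists of payoff tensors $X^{(1)},\dots,X^{(n)}$ of format $d$. We allow complex entries unless the game is called real. Let $p\cdot_iX^{(i)}\in\CC^{d_i}$ have entries $\sum_{x:x_i=a}X^{(i)}_xp_x$. The \emph{Spohn variety} $\mathcal V_X\subseteq\PP$ consists of the points at which $\mu_i(p)$ and $p\cdot_iX^{(i)}$ are linearly dependent for every $i$. Let $\mathcal W$ be the union of the hyperplanes $\{p_x=0\}$ and $\{p_+=0\}$.

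\begin{definition}
A \emph{model} is an irreducible subvariety $\M\subseteq\PP$ in which $\M\cap\Delta$ is Zariski dense. Its \emph{Spohn CI variety} and its set of \emph{totally mixed CI equilibria} are
\[
\mathcal V_{X,\M}=\overline{(\mathcal V_X\cap\M)\setminus\mathcal W}\qquad\text{and}\qquad\mathcal E_{X,\M}=\mathcal V_X\cap\M\cap\Delta.
\]
For $\M=\Mg$ we write $\Vc$ and $\mathcal E_{X,G}$.
\end{definition}

Where no $p_{i,a}$ vanishes, we have the conditional distributions $q_{i,a}=(p_x/p_{i,a})_{x:x_i=a}$ and the conditional expected payoffs $E_{i,a}=(p\cdot_iX^{(i)})_a/p_{i,a}$. On this set, $\mathcal V_X$ is the zero locus of
\[
\Psi_X=(E_{i,a}-E_{i,d_i})_{i\in[n],\ a<d_i},
\]
a map with $c$ components. The next lemma is essentially \cite[Theorem 1.1]{BPS}, stated for an arbitrary model.

\begin{lemma}\label{lem:open}
Let $U\subseteq\M\setminus\mathcal W$ be a smooth dense open set on which no $p_{i,a}$ vanishes. For generic $X$, zero is a regular value of $\Psi_X|_U$, and $\mathcal V_{X,\M}$ is the closure of $\mathcal V_X\cap U$.
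\end{lemma}
\begin{proof}
Outside $\mathcal W$, the Spohn variety is defined by the $c$ equations
\[
p_+\,(p\cdot_iX^{(i)})_a=p_{i,a}\sum_xX^{(i)}_xp_x\qquad(i\in[n],\ a<d_i).
\]
For fixed $p\notin\mathcal W$ they are independent linear conditions on $X$, because $X^{(i)}\mapsto p\cdot_iX^{(i)}$ is surjective. So the solutions $(p,X)$ form a vector bundle over $\M\setminus\mathcal W$, and generic smoothness gives the first claim. By a dimension count, for generic $X$ the solutions outside $U$ have dimension less than $\dim\M-c$. They cannot contain a component of a set defined by $c$ equations.
\end{proof}

\subsection{An example}

\begin{example}\label{ex:extremal}
Suppose that an isolated vertex $i$ satisfies $2(d_i-1)=m$. Then $\Mg=\PP^{d_i-1}\times\M_{G-i}$, and both factors have dimension $d_i-1$. For generic $X$, the equations of player $i$ are $d_i-1$ generic linear forms on the second factor, so they define $\deg\M_{G-i}$ points. Over each point, the remaining $c-(d_i-1)$ equations are linear forms on $\PP^{d_i-1}$. These are again generic, since payoffs $X^{(j)}$ depending only on $x_i$ and $x_j$ already produce all tuples of linear forms. Hence $\Vc$ is a disjoint union of $\deg\M_{G-i}$ linear spaces of dimension $r$.

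For the format $5\times2\times2\times2$ and the single edge $\{3,4\}$, we get four disjoint lines. Such formats must therefore be excluded from the irreducibility statement \cite[Theorem 4.4]{BPS}. The example also shows that the degree of any graphical model occurs as the degree of a Spohn CI variety, so volumes of polytopes are to be expected in a general degree formula.
\end{example}

\section{Emptiness of generic Spohn CI varieties}\label{sec:empty}

For cluster graphs, emptiness is decided in \cite[Section 5]{BPS} by expanding a class in the Chow ring of $\Mg$. We instead look for a single game with a regular equilibrium. The tool is Rado's theorem \cite{Rado}: subspaces $L_1,\dots,L_N$ of a vector space contain linearly independent vectors $v_j\in L_j$ if and only if $\dim\sum_{j\in S}L_j\ge|S|$ for all $S\subseteq[N]$. Our criterion is modelled on that of Kaveh and Khovanskii for generic complete intersections \cite[Section 2.2]{KK}.

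Fix a model $\M$. For a set $S$ of pairs $(i,a)$ with $a\in[d_i]$, let $n(S)$ be the number of players occurring in $S$. Let $\delta(S)$ be the dimension of the image of $\M$ under the rational map $q_S=(q_{i,a})_{(i,a)\in S}$.

\begin{proposition}\label{prop:criterion}
For every model $\M$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mathcal V_{X,\M}\ne\emptyset$ for generic $X$;
\item[(b)] $\mathcal E_{X,\M}\ne\emptyset$ for all $X$ in a nonempty Euclidean open set of real games;
\item[(c)] $\delta(S)+n(S)\ge|S|$ for every $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
The games with $\mathcal V_{X,\M}\ne\emptyset$ form a constructible set, and nonempty open sets of real games are Zariski dense. Thus (b) implies (a).

Let $U$ be as in Lemma~\ref{lem:open} and let $p\in U$. Let $W_{i,a}\subseteq T_p^*\M$ be the span of the differentials of the coordinates of $q_{i,a}$, and put $L_{i,a}=W_{i,a}\oplus\CC e_i\subseteq T_p^*\M\oplus\CC^n$. Then
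\begin{equation}\label{eq:rank}
\dim\sum_{(i,a)\in S}L_{i,a}=\operatorname{rank}(dq_S)_p+n(S)\le\delta(S)+n(S),
\end{equation}
with equality for general $p$. The vector $(dE_{i,a},e_i)$ lies in $L_{i,a}$. A linear relation among these vectors is the same as a relation among the differences $dE_{i,a}-dE_{i,d_i}$. So they are independent exactly when $d\Psi_X$ is surjective at $p$. By Lemma~\ref{lem:open} and \eqref{eq:rank}, (a) implies (c).

Assume (c), and choose $p\in U\cap\Delta$ with equality in \eqref{eq:rank} for all $S$. The spaces $L_{i,a}$ are defined over $\RR$, so Rado's theorem gives independent real vectors $(\omega_{i,a},t_{i,a}e_i)\in L_{i,a}$. After perturbing and rescaling them, we may assume $t_{i,a}=1$. The function $E_{i,a}$ is the pairing of $q_{i,a}$ with the slice $x_i=a$ of $X^{(i)}$, and these slices can be chosen independently. Choose them real with $dE_{i,a}=\omega_{i,a}$ at $p$. Then add a constant to each slice so that $E_{i,a}(p)=0$, which does not change the differentials. Now $p$ is a regular zero of $\Psi_X$ on the manifold $U\cap\Delta$, and the implicit function theorem gives (b).
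\end{proof}

In the next statement, the model of a Bayesian network is the Zariski closure of the positive distributions that factor along a directed acyclic graph on $[n]$.

\begin{theorem}\label{thm:empty}
Let $\M$ be the model of an undirected graph or of a Bayesian network. The conditions of Proposition~\ref{prop:criterion} hold if and only if
\[
d_i\le1+\tfrac12\dim\M\qquad\text{for every isolated vertex }i.
\]
\end{theorem}
\begin{proof}
We check condition (c), noting that $\delta(S)$ can only decrease when $\M$ is replaced by a submodel.

Suppose that $n(S)\ge2$. The model contains the Segre variety $\prod_j\PP^{d_j-1}$, on which $q_{i,a}$ is the product of the marginals of the players $j\ne i$. There $q_S$ determines all marginals, so $\delta(S)\ge c\ge|S|-n(S)$.

Now let $S=\{i\}\times A$ with $A\ne\emptyset$. If $i$ has a neighbour $j$, then $\M$ contains the model whose only edge is $\{i,j\}$. In it, the conditional distributions of $x_j$ given the different values of $x_i$ vary independently. Hence $\delta(S)\ge|A|(d_j-1)\ge|S|$.

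If $i$ is isolated, then $\M=\PP^{d_i-1}\times\M'$ and each $q_{i,a}$ is the projection to $\M'$. So $\delta(S)=\dim\M-(d_i-1)$. The strongest condition comes from $A=[d_i]$ and reads $\dim\M\ge2(d_i-1)$.
\end{proof}

\begin{example}
Let vertex $1$ be isolated and let three binary players form a path. The cases $d_1\in\{6,7,8\}$ are listed as unknown in \cite[Example 5.7]{BPS}. The model of the path has dimension $5$ and degree $4$, so $m=d_1+4$. Thus the generic Spohn CI variety is nonempty exactly when $d_1\le6$. For $d_1=6$ it consists of four planes, by Example~\ref{ex:extremal}.
\end{example}

\section{Equations and degree of generic Spohn CI varieties}\label{sec:degree}

For cluster graphs, $\Vc$ is a degeneracy locus in $\Mg$ and its class follows from Porteous' formula \cite[Section 4]{BPS}; see also \cite{APS} for the Nash case. Already for a path on three vertices, $\mathcal V_X\cap\Mg$ has additional components, which may have excess dimension \cite[Example 3.2]{BPS}. We show that for chordal graphs they disappear once the marginals are treated as separate projective coordinates.

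We repeatedly use the following form of Bertini's theorem. Suppose that a space of sections generates a vector bundle of rank $\dim Y$ on an irreducible projective variety $Y$. Then the number of zeros of a generic section is the top Chern number, and all these zeros lie in any prescribed dense open set. We set $\deg\emptyset=0$.

\subsection{The marginal map}
Let $\Gamma_G\subseteq\Mg\times\prod_i\PP^{d_i-1}$ be the closure of the graph of $p\mapsto(\mu_1(p),\dots,\mu_n(p))$. We write its points as $(p,u)$ with $u=(u_1,\dots,u_n)$. Its \emph{multidegrees} are the numbers
\[
\gamma_\kk=\int_{\Gamma_G}H^{m-|\kk|}\xi_1^{k_1}\cdots\xi_n^{k_n},\qquad0\le k_i\le d_i-1.
\]
Let $U\subseteq\Mg$ be the set where all coordinates and all clique marginals are nonzero. It is smooth, and we also regard it as an open subset of $\Gamma_G$. Then $\gamma_\kk$ is the degree of the closure of the subvariety of $U$ defined by $k_i$ generic linear equations in $\mu_i(p)$ for each $i$.

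We attach to each player a vector bundle $\mathcal B_i$ of rank $d_i-1$ on $\Gamma_G$ and a section of it. If $i$ is not isolated, put
\[
\mathcal B_i=\big(\mathcal O^{d_i}/\mathcal O(-\xi_i)\big)\otimes\mathcal O(H),
\]
with the section given by $p\cdot_iX^{(i)}$ modulo $u_i$. If $i$ is isolated, then $p=u_i\otimes p'$. We put $\mathcal B_i=\mathcal O(H-\xi_i)^{d_i-1}$, with the section given by the linear forms $\sum_y(X^{(i)}_{a,y}-X^{(i)}_{d_i,y})p'_y$ for $a<d_i$.

Together these form a section $s_X$ of the globally generated bundle $\mathcal B=\bigoplus_i\mathcal B_i$, whose zero set in $U$ is $\mathcal V_X\cap U$. The top Chern class of $\mathcal B$ is
\[
\Theta=\prod_{i\in\mathcal S}(H-\xi_i)^{d_i-1}\prod_{i\notin\mathcal S}\bigg(\sum_{k=0}^{d_i-1}\xi_i^kH^{d_i-1-k}\bigg),
\]
where $\mathcal S$ is the set of isolated vertices.

\begin{lemma}\label{lem:upper}
For every graph $G$ and generic $X$, we have $\deg\Vc\le\int_{\Gamma_G}H^r\Theta$.
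\end{lemma}
\begin{proof}
Together with $r$ generic linear forms, $s_X$ gives a section of $\mathcal B\oplus\mathcal O(H)^r$. By Lemma~\ref{lem:open}, it has $\deg\Vc$ isolated zeros in $U$. These persist when the section is perturbed to a generic one.
\end{proof}

The obstacle to equality is that the sections $s_X$ need not generate $\mathcal B$. Given $(p,u)\in\Gamma_G$ and $i\notin\mathcal S$, let $A_i\subsetneq[d_i]$ be the set of strategies $a$ such that $p_x=0$ whenever $x_i=a$. Put $A_i=\emptyset$ for $i\in\mathcal S$. As $X$ varies, $p\cdot_iX^{(i)}$ runs through all vectors vanishing on $A_i$, for each $i\notin\mathcal S$. So the values of the $i$th section form a subspace of the fibre of $\mathcal B_i$ of codimension $|A_i|$ if $u_i$ vanishes on $A_i$, and $|A_i|-1$ otherwise. We call the sum of these codimensions the \emph{defect} of $(p,u)$.

\subsection{Chordal graphs}
The following estimate is the main step.

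\begin{lemma}\label{lem:defect}
Let $G$ be chordal and $k\ge1$. The points of $\Gamma_G$ of defect $k$ form a set of dimension at most $m-k-1$.
\end{lemma}
\begin{proof}
Every point $(p,u)\in\Gamma_G$ is the limit at $t=0$ of an arc $p(t)$ in $U$, with Laurent series as coordinates and with $p_+(t)=1$. For an indicator $\phi=\one_{C,y}$, let $w(\phi)\in\mathbb Z$ be the order of $p_{C,y}(t)$, and let $\ell(\phi)\ne0$ be its leading coefficient. By \eqref{eq:factor}, $w$ determines the supports of $p$ and of the $u_i$, hence the sets $A_i$ and the defect. The set of points of defect $k$ is constructible, and there are only countably many $w$. It therefore suffices to bound the dimension of the set of limits with a fixed $w$ of defect $k$. Put
\[
J=\{i:A_i\ne\emptyset\},\qquad I=\{i\in J:u_i\text{ vanishes on }A_i\},\qquad e=\sum_{i\in J}(|A_i|-1),
\]
so that $k=e+|I|$. Call $\one_{C,y}$ \emph{live} if $y_i\notin A_i$ for all $i\in C$. Call an indicator \emph{visible} if it is live, or if it equals $\one_{i,a}$ with $u_{i,a}\ne0$.

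\smallskip
\emph{Step 1: the case where $w$ is constant on the visible indicators.}
The constant is zero, because the indicator of the empty clique is live. By \eqref{eq:factor}, $p_x(t)$ has order zero for every profile $x$ that avoids the sets $A_i$. The limit is supported on such profiles, so $p=p(0)$ and $p_+=1$. Hence $u$ is determined by $p$, and $p$ lies in the model of $G$ for the format $(d_i-|A_i|)_i$. In \eqref{eq:dim}, passing to this format lowers the vertex terms by $\sum_i|A_i|\ge k$. It also lowers some edge term, since $J$ is nonempty and contains no isolated vertex. This gives the bound. From now on, $w$ is not constant on the visible indicators.

\smallskip
\emph{Step 2: a parametrization of the limits.}
Let $\F_s\subseteq\F$ be the span of the indicators with $w\ge s$. For an indicator $\phi$, let $[\phi]$ be its class in degree $w(\phi)$ of $\bigoplus_s\F_s/\F_{s+1}$. Taking the coefficient of $t^s$ in $\sum_xf(x)p_x(t)$ defines a linear form on $\F_s/\F_{s+1}$, and these forms send $[\phi]$ to $\ell(\phi)$. In particular,
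\begin{equation}\label{eq:notin}
\phi\notin\F_s\qquad\text{for }s>w(\phi).
\end{equation}
Let $V$ be the graded space spanned by the classes of the visible indicators. By \eqref{eq:factor}, the nonzero coordinates of $p$ and of the $u_i$ are fixed Laurent monomials in the numbers $\ell(\phi)$ with $\phi$ visible. So the limits lie in the image of a morphism defined on the open subset of $V^*$ where these numbers are nonzero. This morphism is invariant under
\[
\ell(\phi)\longmapsto\alpha\beta^{w(\phi)}\ell(\phi),\qquad\alpha,\beta\in\CC^*,
\]
which only rescales $p$ and each $u_i$. The orbits have dimension two, so the image has dimension at most $\dim V-2$. It remains to prove that $\dim V\le m+1-k$.

\smallskip
\emph{Step 3: the span $\F'\subseteq\F$ of the visible indicators.}
Let $d'$ be the format obtained by merging each nonempty $A_i$ into a single strategy; then all $d_i'\ge2$. The live indicators span a copy of the space $\F$ for the format $d'$. This space has dimension $m(d')+1$ and contains $\chi_i=\sum_{a\in A_i}\one_{i,a}$ for each $i\in J$. The other visible indicators therefore add at most $e$ dimensions. By \eqref{eq:dim}, giving one more strategy to a nonisolated vertex raises $m$ by at least two. Hence $m(d')\le m-2e$, and
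\begin{equation}\label{eq:span}
\dim\F'\le m+1-e.
\end{equation}

\smallskip
\emph{Step 4: each player in $I$ costs one more dimension.}
Choose visible indicators $\phi_1,\dots,\phi_N$ whose classes form a basis of $V$. By considering the terms with the smallest $w$, we see that they are linearly independent, and that a combination of them lying in $\F_s$ involves only $\phi_j$ with $w(\phi_j)\ge s$. We claim that the $\phi_j$ and the $\chi_i$, $i\in I$, are together linearly independent.

Otherwise there is a relation $\sum_{i\in I}b_i\chi_i=\sum_jc_j\phi_j$ with $b\ne0$. Among the pairs $(i,a)$ with $b_i\ne0$ and $a\in A_i$, choose one that minimizes $s=w(\one_{i,a})$. The left-hand side lies in $\F_s$, so $w(\phi_j)\ge s$ whenever $c_j\ne0$. Choose $a'$ with $u_{i,a'}\ne0$. Since $i\in I$, we have $a'\notin A_i$ and $w(\one_{i,a'})<s$. Apply to the relation the linear operator
\[
f\longmapsto\one_{i,a'}\cdot\big(f|_{x_i=a'}-f|_{x_i=a}\big).
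\]
No visible indicator prescribes $x_i=a$, so the operator sends each $\phi_j$ to itself or to zero. It sends the left-hand side to $-b_i\one_{i,a'}$. Thus $\one_{i,a'}\in\F_s$, contradicting \eqref{eq:notin}.

The claim and \eqref{eq:span} give $\dim V+|I|\le m+1-e$, as required.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $G$ be chordal and $X$ generic. The zero set of $s_X$ in $\Gamma_G$ is the closure of $\mathcal V_X\cap U$. It has class $\Theta\cap[\Gamma_G]$, and its projection to $\Mg$ is $\Vc$. Consequently,
\[
\deg\Vc=\int_{\Gamma_G}H^r\Theta.
\]
If $G$ has no isolated vertex, then $\deg\Vc=\sum_\kk\gamma_\kk$.
\end{theorem}
\begin{proof}
Let $Z_k$ be the set of points of $\Gamma_G\setminus U$ of defect $k$. Then $\dim Z_k\le m-k-1$; this is clear for $k=0$ and is Lemma~\ref{lem:defect} otherwise. The vanishing of $s_X$ at a point of $Z_k$ imposes $c-k$ independent linear conditions on $X$. So for generic $X$, the zeros of $s_X$ in $Z_k$ have dimension at most $(m-k-1)-(c-k)=r-1$.

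Every component of the zero set of $s_X$ has dimension at least $r$, and hence meets $U$. On $U$ the section is transverse to zero by Lemma~\ref{lem:open}. Therefore the zero set, with multiplicity one, represents the top Chern class of $\mathcal B$ \cite[Proposition 14.1]{Fulton}. The projection to $\Mg$ is an isomorphism over $U$, so the other assertions follow from Lemma~\ref{lem:open}.
\end{proof}

For a cluster graph, generic conditions on the marginals cut out a linear subspace in each factor of the Segre variety $\Mg$, and we recover \cite[Proposition 4.7]{BPS}.

\subsection{Computation of the multidegrees}

\begin{example}\label{ex:path}
Let $G$ be the path $1-2-3$, with format $2\times2\times d$. A point of $\Mg$ is a pair of $2\times d$ matrices of rank at most one. Choose coordinates on $\CC^2$ and $\CC^d$ such that coordinate $0$ is the sum of the entries and the others are generic linear forms. Each condition on a marginal then makes one entry of the first matrix a fixed multiple of the same entry of the second. The entry is $(1,0)$ for player $1$, $(0,0)$ for player $2$, and $(0,1),\dots,(0,k_3)$ for player $3$. Put $j=k_2+k_3$.

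If $k_1=k_2=1$, we obtain the Segre variety $\PP^1\times\PP^{2d-j-1}$, so $\gamma_\kk=2d-j$. If $k_1=0$, we obtain the toric variety of the Cayley sum of $j$ copies of the triangle $T=\operatorname{conv}(0,e_1,e_2)$ and $d-j$ copies of each of the segments $[0,e_1]$ and $[0,e_2]$. A Cayley sum of polygons $T_\alpha$ has normalized volume $\sum_{\alpha\le\beta}\MV(T_\alpha,T_\beta)$, which gives $\gamma_\kk=d^2-\binom j2$. If $k_1=1$ and $k_2=0$, one pair of segments is replaced by $-T$, and the volume is the same. Summing over $\kk$, we find
\[
\deg\Vc=\frac{d(5d^2+5d-2)}2.
\]
For $d=2,3,4$ this is $28$, $87$, $196$, in agreement with \cite[Table 2]{BPS}.
\end{example}

To treat all chordal graphs we use the following lemma. The idea comes from the tautological bundles of matroids \cite{BEST}; closely related mixed volumes appear in Esterov's work on engineered complete intersections \cite{Esterov}.

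\begin{lemma}\label{lem:flag}
Let $Y_0$ be a dense open subset of an irreducible projective variety $Y$. Let $N_1,\dots,N_q$ be matrices of regular functions on $Y_0$, each of full row rank at every point, with $\dim Y$ rows in total. Suppose that for all $j$ and $k$, the map given by the maximal minors of the first $k$ rows of $N_j$ extends to a morphism on $Y$. Let $\eta_{j,k}$ be its hyperplane class, and put $\eta_{j,0}=0$. For generic constant vectors $t_j$, the system $N_1t_1=0,\dots,N_qt_q=0$ has
\[
\int_Y\prod_{j,k}(\eta_{j,k}-\eta_{j,k-1})
\]
solutions in $Y_0$.
\end{lemma}
\begin{proof}
The minors are Pl\"ucker coordinates. So the spans of the first $k$ rows of $N_j$ extend to a flag of subbundles of a trivial bundle on $Y$, whose duals have first Chern classes $\eta_{j,k}$. The dual of the largest one has top Chern class $\prod_k(\eta_{j,k}-\eta_{j,k-1})$. It is generated by the constant vectors $t_j$, and the section $t_j$ vanishes at a point of $Y_0$ exactly when $N_jt_j=0$. Now apply Bertini's theorem to the direct sum over $j$.
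\end{proof}

Let $G$ be chordal, let $\mathcal I$ be the set of indicators, and put $\kappa=|\mathcal I|-m-1$. We define the following polytopes in $\RR^{\mathcal I}$:
\begin{itemize}
\item $Q$ is the convex hull of the exponent vectors of the monomials \eqref{eq:factor};
\item $\Sigma_i$ is the convex hull of the unit vectors indexed by $\one_{i,a}$, $a\in[d_i]$;
\item $M_j$, for $0\le j\le\kappa$, is the convex hull of the incidence vectors of those $j$-subsets of $\mathcal I$ whose complement spans $\F$.
\end{itemize}
They are all parallel to the hyperplane of vectors with coordinate sum zero, which has dimension $m+\kappa$. Let $\MV$ be the mixed volume in that hyperplane, equal to one on copies of a unimodular simplex and extended multilinearly to formal differences.

\begin{proposition}\label{prop:mv}
For a chordal graph, with exponents denoting repeated arguments,
\[
\gamma_\kk=\MV\big(Q^{m-|\kk|},\Sigma_1^{k_1},\dots,\Sigma_n^{k_n},M_1-M_0,\dots,M_\kappa-M_{\kappa-1}\big).
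\]
\end{proposition}
\begin{proof}
The vectors of clique marginals form a subspace $\Lambda\cong\F^*$ of $\CC^{\mathcal I}$ of codimension $\kappa$. By \eqref{eq:dim} and \eqref{eq:factor}, the map $\Mg\dashrightarrow\PP(\Lambda)$ is birational. Thus $\gamma_\kk$ counts the points of $\PP(\Lambda)$ in the torus $Y_0=(\CC^*)^{\mathcal I}/\CC^*$ that satisfy $m$ generic equations. Of these, $m-|\kk|$ are combinations of the monomials \eqref{eq:factor}, and $k_i$ are combinations of the coordinates indexed by $\one_{i,a}$, $a\in[d_i]$. Replacing $\Lambda$ by a torus translate does not change this count.

Let $N$ be a generic matrix with $\kappa$ rows and kernel $\Lambda$. A set of its columns is independent exactly when it does not contain the support of a nonzero vector of $\Lambda$, that is, when the remaining indicators span $\F$. By genericity, the nonzero maximal minors of the first $j$ rows of $N\operatorname{diag}(z)$ are multiples of the monomials whose exponents are the vertices of $M_j$. The equation $N\operatorname{diag}(z)\,t=0$ defines the translate $t^{-1}\Lambda$.

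Normalize one coordinate of $z$ to one, and apply Lemma~\ref{lem:flag} to $N\operatorname{diag}(z)$ and to the $m$ rows of monomials above. For $Y$ take a smooth projective toric variety whose fan refines the normal fans of all the polytopes. The resulting intersection number is the stated mixed volume by \cite[Section 5.4]{FultonToric}.
\end{proof}

\subsection{Beyond chordal graphs}
An exact formula for all graphs requires a further blow-up. For $1\le k<d_i$, consider the rational map on $\Mg$ whose coordinates are all products of one entry from each of $k$ different vectors among $q_{i,1},\dots,q_{i,d_i}$. Let $\widetilde\Gamma_G$ be the closure of the joint graph of these maps. Let $\eta_{i,k}$ be their hyperplane classes, and put $\eta_{i,0}=0$.

\begin{proposition}\label{prop:all}
For every graph $G$ and generic $X$,
\[
\deg\Vc=\int_{\widetilde\Gamma_G}H^r\prod_{i=1}^n\prod_{k=1}^{d_i-1}(\eta_{i,k}-\eta_{i,k-1}).
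\]
\end{proposition}
\begin{proof}
Let $(b_{l,a})$ be a generic $(d_i-1)\times d_i$ matrix with zero row sums. On $U$, the equations of player $i$ are $N_iX^{(i)}=0$, where $N_i$ has the entry $b_{l,x_i}\,p_x/p_{i,x_i}$ in row $l$ and column $x$. Up to constants, the nonzero maximal minors of its first $k$ rows are the products above. Apply Lemma~\ref{lem:flag} to $N_1,\dots,N_n$ and $r$ copies of the row $(p_x/p_+)_x$, and use Lemma~\ref{lem:open}.
\end{proof}

We now show that $\Gamma_G$ does not suffice in general. We need the criterion of \cite[Section 2.2]{KK}: generic members of finitely many base point free linear systems on an irreducible variety have a common zero if and only if every subfamily of $s$ systems defines a map of rank at least $s$. Here the rank of a map is the dimension of its image.

\begin{proposition}\label{prop:fail}
Let $G$ consist of two copies of $K_{2,3}$, glued at a vertex $0$ that has degree three in both. Give $27$ strategies to the other vertex of degree three in each copy, called its hub, and $3$ strategies to the remaining seven vertices. Then $\deg\Vc<\int_{\Gamma_G}H^r\Theta$ for generic $X$.
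\end{proposition}
\begin{proof}
Here $c=66$, $r=336$ and $m=402$. A point with nonzero coordinates in the model of one copy has slices $(v,\beta v,\beta'v)$ for $x_0=1,2,3$. In this notation, $\beta$ and $\beta'$ are rank one $3\times3\times3$ tensors indexed by the three neighbours of the hub. The slice $v$ is a $27\times27$ matrix, with one such rank one tensor as its row for each strategy of the hub. So $v$ depends on $27\cdot7=189$ parameters.

Let $Y$ be the variety of pairs $(p^1,p^2)$ of such points for which $v_1$ and $v_2$ are invertible and the marginals at vertex $0$ equal a common vector $\pi$, with $\pi_1+\pi_2+\pi_3=1$ and $\pi_2\pi_3\ne0$. An invertible matrix has a nonzero row sum. Rescaling that row, $\beta$ and $\beta'$ shows that $p^\epsilon\mapsto\pi$ is a submersion for $\epsilon=1,2$. Hence $Y$ is smooth and $D=\{\pi_1=0\}$ is a divisor. It is nonempty, since the rows of a general $v$ can be rescaled to have total sum zero.

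The formula $p_x=p^1_xp^2_x/\pi_{x_0}$ identifies $Y\setminus D$ with an open subset of $\Mg\setminus\mathcal W$, and the marginals of $p$ are those of $p^1$ and $p^2$. Multiplying by $\pi_1$ extends this identification to a morphism $Y\to\Gamma_G$. On $D$, the point $p$ equals $v_1\otimes v_2$ in the slice $x_0=1$ and vanishes elsewhere.

This morphism is generically finite on every component of $D$. Indeed, $p$ determines $[v_1]$ and $[v_2]$. The marginal of a hub is the matrix $v$ applied to $\one+\beta+\beta'$, where $\one$ is the all-ones tensor. So this sum is determined up to scale. The pair $(\beta,\beta')$ is general, because $\pi_1=0$ is a condition on $v$ alone. By Kruskal's theorem \cite{Kruskal}, a sum of three rank one $3\times3\times3$ tensors with linearly independent factors in each mode has only one such decomposition. We thus recover $\beta$ and $\beta'$ up to order, and then the scale of $v$ from $\pi_2+\pi_3=1$.

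Consider the section of Lemma~\ref{lem:upper}, pulled back to $Y$. On $D$ we have $p\cdot_0X^{(0)}=(*,0,0)$ and $\pi=(0,*,*)$, so player $0$ imposes just one linear equation on $p$. Introduce an unknown $\lambda_j$ for each of the other eight players. The zeros on $D$ are given by $r+1=337$ generic linear equations in $p=v_1\otimes v_2$ and by the $72$ equations
\[
(p\cdot_jX^{(j)})_a=\lambda_ju_{j,a}\qquad(j\ne0,\ a\in[d_j]),
\]
where $u_j$ is the marginal of $p^1$ or $p^2$. These are generic members of $409$ base point free linear systems on $D\times\CC^8$, which has dimension $409$.

We check the criterion on a component. The whole family determines $[p]$, all $[u_j]$ and then all $\lambda_j$ up to finitely many choices, so it has rank $409$. As long as one of the first $337$ systems is kept, $[p]$ is determined, and removing any system lowers the rank by at most one. A nonempty subfamily of the last $72$ systems determines $[v_1]$ or $[v_2]$, so it has rank at least $187$. Hence the section has a finite, nonzero number of zeros on $D$, in addition to $\deg\Vc$ zeros on $Y\setminus D$.

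All these zeros are isolated in the smooth variety $Y$, so they persist under perturbation to a generic section of $\mathcal B\oplus\mathcal O(H)^r$. Such a section has no zero on $D$, and at most $\int_{\Gamma_G}H^r\Theta$ zeros on $Y\setminus D$.
\end{proof}

\section{Topology of totally mixed CI equilibria}\label{sec:top}

Datta \cite{Datta} realized every real algebraic variety by the totally mixed Nash equilibria of a game with three players, or with many binary players. Universality theorems for Spohn CI varieties appear in \cite{PSA1,PSA2}. These results use special payoffs, whereas we ask what occurs for an open set of games. The proof combines an encoding in the spirit of Datta with the classical realization of framed manifolds as regular zero sets (compare \cite{BK}). A manifold is \emph{stably parallelizable} if its tangent bundle becomes trivial after adding a trivial bundle. Manifolds may be empty or disconnected.

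\begin{theorem}\label{thm:top}
Fix a graph $G$ and a format.
\begin{enumerate}
\item[(a)] For a generic real game, $\mathcal E_{X,G}$ is diffeomorphic to the interior of a compact stably parallelizable $r$-manifold with (possibly empty) boundary.
\item[(b)] Let $N$ be any such manifold. One can add isolated vertices to $G$ so that, for a nonempty open set of real games, the set of totally mixed CI equilibria is diffeomorphic to the interior of $N$. One may add either three players with sufficiently many strategies, or sufficiently many binary players.
\end{enumerate}
\end{theorem}
\begin{proof}
We identify $\Mg\cap\Delta$ with the interior $P^\circ$ of $P$ by means of $\nu$.

(a) By Lemma~\ref{lem:open}, $\mathcal E_{X,G}$ is a regular level set in $P^\circ$. Its normal bundle is trivial, so it is stably parallelizable. With the normalization $p_+=1$, the function $\rho=1/\prod_xp_x$ is smooth, proper and semialgebraic on $\mathcal E_{X,G}$. It therefore has finitely many critical values. For large $R$, the set $\{\rho\le R\}$ is a compact manifold with boundary whose interior is diffeomorphic to $\mathcal E_{X,G}$.

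(b) We say that a system of equations on a polytope \emph{presents} $N$ if its zero set is diffeomorphic to $N$ and avoids all facets except a distinguished one, and if zero is a regular value both of the system and of its restriction to that facet. By Ehresmann's theorem, applied to a linear homotopy, this property is stable under $C^1$-small perturbations.

\smallskip
\emph{Step 1: a polynomial system.}
Take $s$ large and $\varepsilon=1/(2s)$. Embed $N$ in $P^\circ\times[0,\varepsilon)\times(0,\varepsilon)^{s-2}$, with coordinates $(\nu,z_1,\dots,z_{s-1})$, so that $N$ meets $\{z_1=0\}$ transversally in $\partial N$. The normal bundle is stably trivial of rank $c+s-1>r$, hence trivial. The Pontryagin--Thom construction gives a smooth map $g\colon P\times[0,1]^{s-1}\to S^{c+s-1}$ and a point $g_0$ with $g^{-1}(g_0)=N$, such that $g_0$ is a regular value of $g$ and of $g|_{z_1=0}$. The map
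\[
f=z_s\,g-\varepsilon g_0\colon\ P\times[0,1]^s\longrightarrow\RR^{c+s}
\]
has zero set $N\times\{\varepsilon\}$ and presents $N$. Replace $f$ by a polynomial map that is $C^1$-close to it. It still presents $N$, and $\sum_jz_j<3/4$ on its zero set.

\smallskip
\emph{Step 2: a quadratic system.}
Introduce variables $y_1,\dots,y_L$ as follows. The first $s$ are $z_1,\dots,z_s$. For every other nonconstant monomial $h$ in $(\nu,z)$ of degree at most $\deg f$, there is one variable, standing for $(1+h)/(8L)$. These definitions amount to a triangular system of $L-s$ equations. Each equates a variable either to an affine function of $\nu$ or to a quadratic polynomial in earlier variables. The condition $f=0$ becomes $c+s$ affine equations in $y$.

Let $\Pi\subset\RR^L$ be either the simplex $\{y\ge0,\ \sum_jy_j\le1\}$ or the cube $[0,1]^L$. On the solution set, the last $L-s$ variables are positive with sum less than $1/4$. So our $L+c$ equations present $N$ on $P\times\Pi$, with distinguished facet $\{y_1=0\}$.

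\smallskip
\emph{Step 3: a game.}
Add three teams of isolated players. Each team is one player with $L+1$ strategies if $\Pi$ is the simplex, and $L$ binary players if $\Pi$ is the cube. Their mixed strategies are points $y,y',y''\in\Pi$. Each team contributes $L$ components to $\Psi_X$, and the original players contribute $c$. These four groups are independent, and the coordinates of $\nu,y,y',y''$ are expectations of indicators. So the components belonging to a group can be made equal to any functions that are affine in each of the other three vectors. To do so, give payoff zero to each player's last strategy, and let the other strategies pay the values of these functions at pure strategies.

Let $\psi$ be an affine automorphism of $\RR^L$ that maps $\Pi$ into its interior. Give the second team the equations $y''=\psi(y)$ and the third team the equations $y'=\psi(y)$. Give the original players $c$ of the affine equations in $y$. Give the first team the remaining $L$ equations of Step 2, after replacing each linear term $y_j$ by $\psi^{-1}(y')_j$ and each product $y_jy_l$ by $\psi^{-1}(y')_j\,\psi^{-1}(y'')_l$. For the resulting game $X$, the map $\Psi_X$ is polynomial and presents $N$ on $P\times\Pi^3$.

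\smallskip
\emph{Step 4: perturbation of the game.}
For any real game $X'$, the map $\Psi_{X'}$ is smooth on $P^\circ\times\Pi^3$ and linear in $X'$. Its components are differences of conditional expectations, so they are bounded by twice the largest absolute payoff. Fix a compact neighbourhood $K\subset P^\circ\times\Pi^3$ of the zero set of $\Psi_X$. Outside $K$, the norm of $\Psi_X$ is bounded away from zero. Hence, for $X'$ near $X$, the map $\Psi_{X'}=\Psi_X+\Psi_{X'-X}$ has no zero outside $K$, and on $K$ it is $C^1$-close to $\Psi_X$. Its zero set is again diffeomorphic to $N$. The totally mixed equilibria are the zeros with $y_1>0$, and these form the interior of $N$.
\end{proof}

\begin{example}
A binary game on a graph with two edges has $r=2$. By Theorem~\ref{thm:top}, every closed orientable surface with finitely many points removed occurs for an open set of such games, while the M\"obius band occurs for no generic game. Starting from a single edge of format $2\times(r+1)$, we also see that five players suffice to realize all the manifolds of Theorem~\ref{thm:top} in every dimension $r\ge1$.
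\end{example}

\end{document}
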